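\documentclass[prl,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\p}{\varphi}
\newcommand{\pp}{\boldsymbol\p}
\newcommand{\om}{\omega}
\newcommand{\er}{\eqref}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Reconstructing a hidden oscillator network by resetting a single node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a network of phase oscillators with analytic interactions can be reconstructed by randomly resetting one node and recording one scalar signal. The response determines the number of nodes, the directed topology, the frequencies and all interaction functions, provided that the resets reach every node, every node influences the signal, and no two nodes remain rigidly locked under all resets. Given the first condition, the other two are also necessary. All three hold for every strongly connected network and almost every initial state. The resets may be arbitrarily weak, and $p+1$ exact readings from a single run suffice for $p$ unknown parameters.
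\end{abstract}

\maketitle

Networks of interacting oscillators describe neural tissue, circadian clocks and power grids, and inferring their connections from data is a basic inverse problem in all these fields. When every node can be observed, the links can be found from the response to constant driving~\cite{timme} or by regression on trajectories~\cite{regression}. Levnaji\'c and Pikovsky~\cite{lp} showed that random phase-resets reveal both the topology and the interaction functions, even in a synchronized network. Their method resets all $N$ nodes independently and measures all $N$ phases and $N$ instantaneous frequencies after each reset. They left open the cases in which some nodes cannot be observed or cannot be reset.

Later work has removed these requirements only in part. Resetting one node gives its coupling to other observed nodes~\cite{shi}, and noise correlations give the links within an observed subset~\cite{tdj}. Hidden nodes have been recovered in linear consensus networks under restrictions on their memory and wiring~\cite{tyloo}, and sparse networks have been recovered from several mean fields~\cite{kiran}. Rigorous results for unknown nonlinear functions on the links concern known graphs in which every node is excited or measured~\cite{vizuete}. The strongest result we know for few inputs and outputs is due to Vanelli and Hendrickx~\cite{vanelli}. For discrete-time networks with a known graph and known node nonlinearities, they show that generic weights are \textit{locally} identifiable if each source component is excited and each sink component is measured.

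In this Letter, we show that one reset node and one recorded signal determine an entire oscillator network. The result is global, and the graph, its size, the interaction functions and the recorded waveform are all unknown. Its hypotheses are explicit and admit non-generic networks, such as identical oscillators in full synchrony. We also bound the amount of data required, and give a finite reconstruction procedure for generic parameters.

In control theory, the input-output map of a minimal analytic system is known to fix that system up to a change of coordinates~\cite{sussmann}. This does not fix a network, since such a change mixes the nodes. Uniqueness of the nodes themselves has been proved for artificial neural networks with a prescribed activation function~\cite{albertini,clones}. From Ref.~\cite{clones} we borrow the strategy of joining two candidate networks and merging duplicate nodes. We also use the commutator technique of ensemble control~\cite{li} and the M\"obius action on identically driven phases~\cite{mobius}. The new step is to show that resets of one layer of the network act as resets of the next layer.

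We consider the model of Ref.~\cite{lp},
\begin{equation}
\dot\p_k=F_k(\pp)=\om_k+\sum_{j\ne k}f_{jk}(\p_j-\p_k)\;,\label{model}
\end{equation}
with $j,k=1,\dots,N$, and make two assumptions. \textit{(i)} We can apply a reset of chosen strength $K$ and phase $\alpha$,
\begin{equation}
\p_k\to\p_k+Kf_{0k}(\alpha-\p_k)\;.\label{reset}
\end{equation}
\textit{(ii)} We can record one signal
\begin{equation}
y=\sum_k h_k(\p_k)\;.\label{signal}
\end{equation}
The functions $f_{jk}$, $f_{0k}$ and $h_k$ are real-analytic and $2\pi$-periodic, with zero mean. None of them needs to be known. The sinusoidal kick of Ref.~\cite{lp}, applied to node 1 alone, corresponds to $f_{01}=\sin$ and $f_{0k}=0$ for $k>1$. The signal may come from a single node or be a mean field.

We regard the stimulus as an extra node $0$, draw a link $j\to k$ if $f_{jk}\not\equiv0$, and call node $k$ \textit{recorded} if $h_k\not\equiv0$. The initial state is unknown. Since the origin of a hidden phase is a convention, we absorb this state into the functions $f$ and $h$ and set $\pp(0)=0$.

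A \textit{step} $(K,\alpha,\tau)$ is a reset followed by free evolution for a time $\tau$, and a \textit{train} $u$ is a finite sequence of steps. We write $\pp(u)$ for the final state and call $y(u)$ the \textit{response}. For trains of length $L$, both are analytic in $u\in\mathbb R^{3L}$. Hence arbitrarily weak resets, with $\tau$ in any fixed interval, determine the response for all real $K$, $\alpha$ and $\tau$. A step with $K=\tau=0$ does nothing, so short trains are special cases of long ones. Two nodes are \textit{twins} if $\p_k(u)=\p_l(u)$ for every train. In terms of the original phases, no train can change their phase difference.

Our main result is the following uniqueness theorem. \textit{Suppose that}

\textit{(a) every node can be reached by a path from node $0$;}

\textit{(b) every node is recorded or has a path to a recorded node;}

\textit{(c) there are no twins.}

\noindent\textit{Then any network of the form \er{model}--\er{signal} with at most $N$ nodes and the same response has exactly $N$ nodes and, after relabeling, the same $\om_k$, $f_{jk}$, $f_{0k}$ and $h_k$. Conversely, if (b) or (c) fails, a smaller network has the same response.}

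The converse is simple. Nodes violating (b) can be deleted together. Twins $k$ and $l$ can be \textit{merged}: we delete $l$, add $f_{lm}$ to $f_{km}$ for all $m\ne k,l$, add $f_{lk}(0)$ to $\om_k$, and add $h_l$ to $h_k$. This changes neither the remaining phases nor the signal.

To prove uniqueness, we first study an arbitrary network without twins. The \textit{depth} of a node is the length of the shortest path to it from node $0$, or $\infty$ if there is none. Let $\Lambda_d$ be the layer of nodes at depth $d$, with $\Lambda_0=\{0\}$. A node of depth $d$ receives links only from depths $\ge d-1$. Write $f_{jk}(x)=\sum_{n\ne0}c^{(n)}_{jk}e^{inx}$ and $D_k=\partial/\partial\p_k$, and introduce the vector fields
\[
F=\sum_kF_kD_k\;,\qquad X_{j,n}=\sum_{k\ne j}c^{(n)}_{jk}e^{-in\p_k}D_k\;.
\]
For finite $d\ge1$, let $R_d$ be the set of \textit{relations} at depth $d$. These are the complex-valued, periodic, real-analytic functions of the phases of depth $\ge d$ that vanish at $\pp(u)$ for every train $u$. We prove two statements by induction on $d$.

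($A_d$) \textit{If $j\in\Lambda_{d-1}$, then $X_{j,n}$ maps $R_d$ into itself.}

($B_d$) \textit{Let $\zeta$ consist of all phases deeper than $d$ and, optionally, of one phase $\p_r$ with $r\in\Lambda_d$. If}
\begin{equation}
P=G_0(\zeta)+\sum_{l\in\Lambda_d\setminus\{r\}}G_l(\p_l,\zeta)\label{P}
\end{equation}
\textit{lies in $R_d$, with analytic $G_l$, then $G_l(\,\cdot\,,\zeta(u))$ is a constant function for each $l\in\Lambda_d\setminus\{r\}$ and each train $u$.}

For ($A_1$), take $P\in R_1$, append the step $(K,\alpha,0)$ to a train, and differentiate at $K=0$. This gives $\sum_ne^{in\alpha}X_{0,n}P=0$ at $\pp(u)$ for all $\alpha$, so each $X_{0,n}P$ lies in $R_1$.

Next, ($B_d$) implies ($A_{d+1}$). Take $P\in R_{d+1}$, append the step $(0,0,\tau)$, and differentiate at $\tau=0$. We find that
\[
FP=G_0(\zeta)+\sum_{j\in\Lambda_d}\sum_{n\ne0}e^{in\p_j}(X_{j,n}P)(\zeta)
\]
lies in $R_d$, where $\zeta$ denotes the phases deeper than $d$. By ($B_d$), each coefficient $X_{j,n}P$ vanishes at every $\zeta(u)$, as required.

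It remains to derive ($B_d$) from ($A_d$). Call an analytic vector field \textit{admissible} if it maps $R_d$ into itself. Linear combinations, complex conjugates and commutators of admissible fields are admissible. The flow of a real admissible field also preserves $R_d$. Indeed, along an orbit starting at $\pp(u)$, a relation is an analytic function of time whose derivatives all vanish initially.

Fix $k\in\Lambda_d\setminus\{r\}$. By the definition of depth, there are $j\in\Lambda_{d-1}$ and $n>0$ with $c^{(n)}_{jk}\ne0$. Put $c_l=c^{(n)}_{jl}$. On functions of the phases of depth $\ge d$, the field $X_{j,n}$ acts as $X=\sum_{l\in\Lambda_d}c_le^{-in\p_l}D_l$. With $\ad V=[V,\,\cdot\,]$, direct calculation gives
\begin{equation}
\begin{gathered}
H=\frac{[X,\bar X]}{2in}=\sum_l|c_l|^2D_l\;,\\
\Big(\frac in\ad H\Big)^qX=\sum_l|c_l|^{2q}c_le^{-in\p_l}D_l\;.
\end{gathered}\label{comm}
\end{equation}
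A suitable interpolating polynomial in $\ad H$ therefore removes from $X$ all terms outside the set $C=\{l\in\Lambda_d:|c_l|=|c_k|\}$. For $l\in C$ let $\theta_l=n\p_l-\arg c_l$. We have shown that $\sum_{l\in C}e^{-i\theta_l}D_l$ is admissible. So are its conjugate and their commutator, which is a nonzero multiple of $\sum_{l\in C}D_l$. Thus, for any constant $\theta_*$, the fields
\begin{equation}
\sum_{l\in C}[1-\cos(\theta_l-\theta_*)]D_l\;,\quad\sum_{l\in C}\sin(\theta_l-\theta_*)D_l\label{fields}
\end{equation}
are admissible.

Suppose $e^{i\theta_l}=e^{i\theta_{l'}}$ for all trains, with $l\ne l'$ in $C$. By continuity $\p_l-\p_{l'}$ would keep its initial value zero, and the two nodes would be twins. Hence, by analyticity, the angles $\theta_l$ are pairwise distinct modulo $2\pi$ for a dense set of trains of each sufficiently large length. Fix such a train $u$. Take $\theta_*=\theta_r(u)$ if $r\in C$, and otherwise take $\theta_*$ different from all $\theta_l(u)$. Starting from $\pp(u)$, the flows of \er{fields} then move only the phases in $C'=C\setminus\{r\}$, and leave $\zeta$ fixed.

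In the coordinates $x_l=\cot[(\theta_l-\theta_*)/2]$, these flows read $\dot x_l=-n$ and $\dot x_l=-nx_l$. They generate all maps $x_l\to\lambda x_l+b$ with $\lambda>0$. Let $g_l$ be the function $G_l(\,\cdot\,,\zeta(u))$ expressed in the coordinate $x_l$, on the arc containing $\p_l(u)$. It is smooth and bounded on $\mathbb R$. Since $P$ stays zero along the flows,
\[
\sum_{l\in C'}g_l(\lambda x_l+b)=\text{const}\qquad\text{for all }\lambda>0,\ b\in\mathbb R\;,
\]
where the numbers $x_l=x_l(u)$ are distinct. As is usual for sums of ridge functions~\cite{ridge}, we apply the operator $\partial_b\prod_{l\in C'\setminus\{k\}}(\partial_\lambda-x_l\partial_b)$. It annihilates every term except the $k$th, and shows that the derivative of $g_k$ of order $|C'|$ vanishes. Thus $g_k$ is a bounded polynomial, hence a constant. By analyticity, $G_k(\,\cdot\,,\zeta(u))$ is constant on the whole circle. By density, this holds for every train. The induction is complete.

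As a consequence we obtain an \textit{independence property}. \textit{In a network without twins, let the $g_k$ be analytic periodic functions with zero mean. If, for all trains,}
\begin{equation}
\sum_kg_k(\p_k)=\text{const}\quad\text{or}\quad\sum_{k\ne r}g_k(\p_k-\p_r)=\text{const}\;,\label{indep}
\end{equation}
\textit{then $g_k\equiv0$ for every node $k$ of finite depth in the sum.} Otherwise, let $d$ be the least depth with $g_k\not\equiv0$. The first identity contradicts ($B_d$). So does the second if $r$ has depth $\ge d$, since $\p_r$ can then be included in $\zeta$. If $r$ has depth $d'<d$, then ($B_{d'}$) shows that the second sum does not change when $\p_r$ alone is varied. Setting $\p_r=0$ reduces it to the first identity.

We can now compare two networks with the same response. Let the first satisfy (a)--(c), and let the second, denoted by primes, have at most $N$ nodes. Merge twins in the second until none remain. Next, regard the two as one network driven by a common train. Each pair of twins now consists of a node $k$ of the first network and a node $k'$ of the second. Merge every such pair, keeping $k$. The result has no twins. The nodes of the first network keep their equations, and hence their finite depths.

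Equality of the responses reads
\[
\sum_k(h_k-h'_{k'})(\p_k)-\sum_{l\ \rm unpaired}h'_l(\p'_l)=0\;,
\]
where a primed function is taken to be zero if the partner $k'$ does not exist. By \er{indep}, $h_k=h'_{k'}$ for all $k$. In particular, every recorded node has a partner. For a node $k$ with a partner, the equality $\dot\p_k=\dot\p'_{k'}$ gives
\[
\begin{gathered}
\sum_{j\ne k}(f_{jk}-f'_{j'k'})(\p_j-\p_k)\\
-\sum_{l\ \rm unpaired}f'_{lk'}(\p'_l-\p_k)=\om'_{k'}-\om_k\;.
\end{gathered}
\]
By \er{indep}, $f_{jk}=f'_{j'k'}$ for all $j$. Hence every node with a link to $k$ also has a partner, and by (b) all $N$ nodes have partners. The second network thus has exactly $N$ nodes, none of which was merged at the outset or left unpaired. The last equation now gives $\om_k=\om'_{k'}$. Finally, the single step $(K,\alpha,0)$ gives $\p_k=Kf_{0k}(\alpha)$, so that $f_{0k}=f'_{0k'}$. This proves the theorem.

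Condition (c) is easy to verify. Assume (a), and note that the derivation of ($B_d$) from ($A_d$) used only the absence of twins within $\Lambda_d$. If no layer contains twins, there are none at all, since for nodes in different layers the relation $e^{i\p_k}-e^{i\p_l}$ would contradict ($B_d$). Otherwise, let $\Lambda_d$ be the first layer containing twins $k,l$. Then ($A_d$) holds, and evaluating $X_{j,n}(e^{i\p_k}-e^{i\p_l})$ at $\pp=0$ gives
\begin{equation}
f_{jk}=f_{jl}\qquad\text{for all }j\in\Lambda_{d-1}\;.\label{twin}
\end{equation}
At least one of these functions is nonzero. In terms of the original phases, Eq.~\er{twin} therefore restricts the initial difference $\p_k-\p_l$ to finitely many values modulo $2\pi$. So (c) holds for almost every initial state. It holds for every initial state if no two links leaving the same node carry functions that are shifts of each other. In particular, \textit{every strongly connected network is determined by resetting any one node and recording any one node, for almost every initial state.}

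To turn the theorem into a method, we first show that short trains suffice. Consider any network with $N_0$ nodes, and let $\rho_L$ be the maximal rank of the map $u\mapsto\pp(u)$ on trains of length $L$. Since $0=\rho_0\le\rho_1\le\dots\le N_0$, we have $\rho_L=\rho_{L+1}$ for some $L\le N_0$. Take a train $u_*$ of length $L$ and rank $\rho_L$, and append a null step. By the constant rank theorem, nearby trains of length $L+1$ end on a $\rho_L$-dimensional manifold. The trains of length $L$ already cover a neighborhood of $\pp(u_*)$ in this manifold.

Hence any analytic function that vanishes after all trains of length $L$ also vanishes after an open set of trains of length $L+1$, and so after all of them. Composing the function with a step and repeating, we see that it vanishes after all trains. We apply this to $y-y'$ in the union of two networks. \textit{If two networks have at most $\bar N$ nodes each, and their responses agree on trains of length $2\bar N$, then their responses agree on all trains.}

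Suppose now that we know bounds $\bar N$ on the number of nodes, $M$ on the number of harmonics, and $m$ on the number of nonzero functions among the $f_{jk}$, $f_{0k}$ and $h_k$. One may always take $m=\bar N(\bar N+1)$. The candidate networks form finitely many vector spaces of parameters $\mu$, each of dimension at most $p=\bar N+2Mm$. We draw the steps independently from any probability density with bounded support. We perform one uninterrupted run and read $y$ after each block of $2\bar N$ steps. \textit{If (a)--(c) hold, then with probability one every smallest candidate that reproduces the first $p+1$ readings is the true network, up to labels and phase origins.}

The proof counts dimensions, as in Ref.~\cite{sontag}. After $q$ blocks, call a candidate \textit{spurious} if it fits all $q$ readings but its future response differs from the true one. We claim that the spurious candidates lie in countably many connected analytic manifolds of dimension at most $p-q$. This is clear for $q=0$. Given the claim for $q$, discard the manifolds without spurious points and choose one spurious point in each of the others. By the bound on train length, almost every next block produces a wrong reading at all the chosen points. The next reading thus imposes a nontrivial analytic equation on each manifold. Its solutions lie in countably many manifolds of lower dimension. A candidate that is spurious after $q+1$ blocks was spurious after $q$ blocks, so the claim follows for $q+1$.

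After $p+1$ blocks no spurious candidate remains, and we apply the theorem with the end of the run as the initial state. Condition (c) still holds there almost surely. Indeed, for each pair of nodes there is a train $v$ that changes their phase difference when applied at time zero. The change produced by applying $v$ after the run $u$ is analytic in $u$ and nonzero for the null run, hence nonzero for almost every $u$. This proves the statement.

If $|Kf'_{0k}|<1$, the steps are invertible, and the initial state, hence $\mu$ itself, is recovered as well. The number of readings is then optimal to within one. By the constant rank theorem, fewer than $p$ readings leave a continuum of solutions for almost every point of a $p$-dimensional family.

For generic parameters the reconstruction can be made explicit. Fix a \textit{wiring diagram}, that is, a set of links and recorded nodes satisfying (a) and (b). Let $\mu$ consist of the frequencies and the first $M$ harmonics of the functions in this diagram. Define
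\[
\Gamma(\mu)=\big\langle\nabla_\mu y\,(\nabla_\mu y)^T\big\rangle\;,
\]
where the average is over random trains of length $2N$. Call $\mu$ \textit{regular} if $\det\Gamma\ne0$, all first harmonics in the diagram are nonzero, and links leaving the same node have different $|c^{(1)}_{jk}|$. The last two properties imply (a)--(c), by Eq.~\er{twin}.

\textit{Almost every $\mu$ is regular.} Since $\det\Gamma$ is analytic, we need only exclude $\det\Gamma\equiv0$. In that case $\Gamma$ would have a kernel of constant positive dimension on some open set where (a)--(c) hold. The response would be constant along the integral curves of a nonvanishing vector field in this kernel, contradicting the theorem.

Let $y_v(\pp)$ be the signal at the end of a probing train $v$ of length $2N$ started from $\pp$. For a vector field $V=\sum_kV_kD_k$, we define a \textit{reconstruction index}, which takes the place of the one in Ref.~\cite{lp}:
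\begin{equation}
S[V]=(Vy_v)(0)=\sum_kV_k(0)\,\sigma_k(v)\;,\label{index}
\end{equation}
where $\sigma_k(v)=(D_ky_v)(0)$. At regular $\mu$ the functions $\sigma_k$ are linearly independent. To see this, note that shifting the initial state in a direction $\eta\ne0$ amounts to changing $\mu$ in a direction with $\delta c^{(1)}_{jk}=i(\eta_j-\eta_k)c^{(1)}_{jk}$, where $\eta_0=0$. This direction is nonzero by (a). Since $\Gamma$ is nonsingular, $\sum_k\eta_k\sigma_k\not\equiv0$.

The index is obtained from the response as in the Fliess expansion~\cite{fliess}. Place $q$ steps before $v$, and differentiate once per step with respect to $\tau$ or $K$, at $K=\tau=0$. The result is $(V_1\cdots V_qy_v)(0)$, where each factor is $F$ or $\sum_ne^{in\alpha}X_{0,n}$. Averaging over $\alpha$ with the test function $e^{-in\alpha}$ selects $X_{0,n}$. Thus the response gives $S[V]$ whenever $V$ is a known linear combination of $F$, the $X_{0,n}$ and their iterated commutators. We call such fields \textit{available}.

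Suppose $X=X_{j,1}$ is available, as it is for $j=0$. The calculation in Eq.~\er{comm} gives
\[
S[(i\ad H)^qX]=\sum_k|c^{(1)}_{jk}|^{2q}\,c^{(1)}_{jk}\,\sigma_k(v)\;.
\]
For almost every $v$, no $\sigma_k(v)$ vanishes. Prony's method applied to $q=0,\dots,2N-1$ then yields the number of links leaving $j$ and their moduli $|c^{(1)}_{jk}|$. Interpolation makes each term $Y=c^{(1)}_{jk}e^{-i\p_k}D_k$ available separately. From it we obtain, in turn,
\[
D_k=\frac{[Y,\bar Y]}{2i|c^{(1)}_{jk}|^2}\;,\quad\sigma_k=S[D_k]\;,\quad c^{(1)}_{jk}=\frac{S[Y]}{\sigma_k}\;.
\]
The fields $E^\pm=e^{\pm i\p_k}D_k$ are now available, so we can compute the effect of an infinitesimal reset of the hidden node $k$. The function $\sigma_k$ identifies this node if it is met again.

To continue from $k$, let $F^{(n)}$, for $n\ge1$, be the part of $F$ proportional to $e^{in\p_k}$. It is obtained from $F$ by a polynomial in $\ad D_k$. It has the form $e^{in\p_k}X_{k,n}+Ae^{in\p_k}D_k$, with $A$ independent of $\p_k$. These two terms are eigenvectors of $\ad E^-\ad E^+$, with eigenvalues $-n(n+1)$ and $-(n-1)(n+2)$. Moreover, $(\ad E^-)^n$ maps the first term to $i^nn!\,X_{k,n}$. Therefore
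\begin{equation}
\begin{split}
X_{k,n}=-\frac{(\ad E^-)^n}{2\,i^nn!}\big[&\ad E^-\ad E^+\\
&+(n-1)(n+2)\big]F^{(n)}
\end{split}\label{next}
\end{equation}
is available. By (a), this recursion visits every node. Once all $\sigma_k$ are known, the linear equations
\[
S[X_{j,n}]=\sum_kc^{(n)}_{jk}\sigma_k\;,\qquad S[F]=\sum_kF_k(0)\sigma_k
\]
give all interaction functions and then all frequencies. The derivatives $(D_k^qy)(0)$, obtained with an empty probing train, give the waveforms $h_k$.

We illustrate the theorem with identical Kuramoto oscillators, $f_{jk}(x)=w_{jk}\sin x$ with $w_{jk}\ge0$, starting in full synchrony. Only node 1 is reset and recorded. Consider first the directed ring $1\to2\to3\to4\to1$. In linear response, the Laplace transform of the deviation of $\p_1$ after a small kick is proportional to
\[
\Big[s+w_{41}-\frac{w_{41}w_{12}w_{23}w_{34}}{(s+w_{12})(s+w_{23})(s+w_{34})}\Big]^{-1}.
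\]
This is symmetric in $w_{12}$, $w_{23}$ and $w_{34}$, so no linear experiment can place these weights on their links. Each layer has a single node, however, so there are no twins and the nonlinear response determines all four weights.

For a general strongly connected graph in this setting, twins have an exact combinatorial description. They exist if and only if the nodes $2,\dots,N$ can be divided into cells, not all of size one, whose members receive equal total weight from node 1 and from each other cell. Such balanced partitions are known to give invariant cluster states~\cite{balanced}, and resets of node 1 preserve them.

Conversely, take the classes of twins as cells, and merge each class into a member of least depth. Node 1 has no twin, because the first reset moves it alone. Positive weights cannot cancel, so all depths remain finite. For twins $k,l$ we have
\[
0=F_k-F_l=\sum_{J\not\ni k}(w_{Jk}-w_{Jl})\sin(\p_J-\p_k)\;,
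\]
where $w_{Jk}$ is the total weight from cell $J$ to node $k$. By \er{indep}, $w_{Jk}=w_{Jl}$. Thus even an unweighted synchronous network is determined from one node, unless it has such a partition.

Our assumptions have definite limitations. Condition (a) cannot be dropped. For two coupled oscillators that are never reset, with node 1 recorded, the substitution $\p_2\to2\p_1-\p_2$ produces another network of the form \er{model}. It has the same signal, but $\om_2$ is replaced by $2\om_1-\om_2$. The intervals between resets must vary, since for a fixed $\tau$ adding $2\pi/\tau$ to all frequencies changes no reading. Analyticity is needed for weak resets, because a merely smooth function can be altered at phase differences that are never visited. Finally, the explicit procedure uses high derivatives of the response and is meant for exact data.

With measurement noise one can use least squares instead. Let $N$ and $M$ be known, and let the true parameters $\mu_*$ lie inside a known cube centered at zero. We perform $I$ independent trials from the same unknown initial state. Each consists of a random train of length $2N$ and one reading. The reading errors are independent of the trains and of each other, and identically distributed with zero mean and finite variance. We fit over the cube, discard all functions whose fitted coefficients are smaller than $1/\ln I$, and fit again. \textit{Under (a)--(c), the wiring diagram is recovered with probability tending to one. If $\mu_*$ is regular, the parameter error is $O(I^{-1/2})$ in probability.} This is the rate reported in Ref.~\cite{lp} with access to all nodes.

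To prove this, let $\delta$ be the distance from $\mu$ to the nearest relabeling of $\mu_*$. By the theorem, the analytic function $\Delta(\mu)=\langle(y_\mu-y_{\mu_*})^2\rangle$ vanishes only where $\delta=0$. The {\L}ojasiewicz inequality~\cite{loj} therefore gives $\Delta\ge\kappa\delta^\beta$ on the cube, for some $\kappa>0$ and $\beta\ge2$. The mean squared residual at $\mu$, minus its value at $\mu_*$, equals $\Delta(\mu)+e(\mu)$, where $e$ vanishes at $\delta=0$. The gradient of $e$ is an average of independent centered terms that are Lipschitz in $\mu$, with square-integrable constants. By the uniform central limit theorem for such families~\cite{vaart}, this gradient is $O(I^{-1/2})$ in probability, uniformly on the cube. At the least-squares minimum we thus have
\[
\kappa\delta^\beta\le\Delta\le|e|\le\delta\cdot O(I^{-1/2})\;.
\]
So $\delta$ decays as a power of $I$, and the threshold selects the correct diagram with probability tending to one. Within this diagram, the Hessian of $\Delta$ at a regular $\mu_*$ is $2\Gamma>0$. The same inequality then holds with $\beta=2$ and gives the stated rate.

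Often only the spikes of an oscillator can be observed. In this case the method of Ref.~\cite{lp} was found to fail at strong coupling. Consider networks that start in a phase-locked state, $\p_k=\Omega t$ with $\Omega>0$, and let node $r$ spike whenever $\p_r=\vartheta$ modulo $2\pi$. The unperturbed spikes give $\Omega$. Now delay a train $u$ by a time $s$, and add $\Omega s$ to each of its reset phases. By the rotational symmetry of Eqs.~\er{model} and \er{reset}, all final phases increase by $\Omega s$. A spike occurs at the end of the delayed train exactly when $\p_r(u)+\Omega s=\vartheta$ modulo $2\pi$. The spike times, as functions of the train, therefore determine $\cos[\p_r(u)-\vartheta]$, which is a signal of the form \er{signal}. Under (a)--(c), the spikes of one node thus determine the network within this class, at any coupling strength.

In conclusion, we have shown that the response to resets of a single node determines an oscillator network, including the nodes that are neither stimulated nor observed. Among networks reached by the resets, the only obstacles are nodes that cannot influence the signal and nodes that cannot be separated from a twin. This settles, for deterministic dynamics with analytic interactions, the question of partial access raised in Ref.~\cite{lp}. We have not treated dynamical noise, which that work allows. Nor have we bounded the computational cost of the fit or the constant in the error estimate, which we expect to grow rapidly with the depth of the network. Determining this growth would show how deep into a network one can see at a given noise level.

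\end{document}
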